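\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathrsfs,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Complex}{\mathbb{C}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\lo}{\lambda_\circ}
\newcommand{\sss}{\mathrm{ss}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
\newcommand{\bDelta}{\boldsymbol{\Delta}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\be}{\mathbf{e}}
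\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Sharp-line Maxwell-Bloch System with Integrable Pulses]{On the Maxwell-Bloch System in the Sharp-Line Limit With Arbitrary Integrable Pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the long-time behavior of causal solutions of the sharp-line Maxwell-Bloch equations for an arbitrary integrable incident pulse, with no restriction on eigenvalues or spectral singularities. We prove that the solution approaches a self-similar Painlev\'e-III solution for $z=o(t)$ if and only if the pulse does not leave the atoms at the edge of the medium fully excited. We also find exactly the rays $z/t=\mathrm{const}$ near which the medium fails to relax to its ground state. Under mild decay conditions we obtain the optimal error of the self-similar approximation, which in general contains a logarithm. A modulated Painlev\'e-III formula has error $\OO(t^{-1}\ln t)$ uniformly from the edge of the medium into the interior of the light cone. These results extend and sharpen a theorem of Li and Miller. We answer a question of theirs in the negative by constructing nonzero Schwartz pulses after which a layer of an unstable medium returns to its excited state.
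\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
\subsection{The Maxwell-Bloch equations and the question of self-similarity}
An optical pulse $q_0(t)$ that enters a medium of identical two-level atoms at $z=0$ evolves according to the sharp-line Maxwell-Bloch equations
\begin{equation}
\label{e:mbe}
\begin{gathered}
q_z=-P,\qquad P_t=-2qD,\qquad D_t=2\Re(\overline{q}P),\qquad t\ge0,\ z\ge0,\\
q(t,0)=q_0(t),\qquad P(0,z)=0,\qquad D(0,z)=D_-=\pm1.
\end{gathered}
\end{equation}
Here $t$ is retarded time, $q$ is the optical field, $P$ is the polarization and $D$ is the population inversion. The medium is initially \emph{stable} if $D_-=-1$ and \emph{unstable} if $D_-=1$. Extending the solution trivially to $t<0$ gives the causal solution of the Cauchy problem. The system is integrable by means of the Zakharov-Shabat scattering problem \cite{akn}. It has self-similar solutions governed by the Painlev\'e-III (PIII) equation, whose role for large $t$ was recognized formally in \cite{z1980,gzm} and studied for a related problem in \cite{fm}.

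Li and Miller \cite{lm} made this role rigorous. Their main result \cite[Theorem 3]{lm} concerns Schwartz pulses that have no eigenvalues, no spectral singularities, and a reflection coefficient with $r(0)\ne0$. It states that as $t\to+\infty$ with $z=o(t)$, the solution differs from a specific self-similar one by $\OO(z/t)$ in $q$ and by $\OO((z/t)^{1/2})$ in $P$ and $D$, up to terms decaying faster than any power of $t$. Three questions remain.
\begin{itemize}
\item Which of the hypotheses are needed, and in what part of the light cone does the conclusion hold?
\item What is the true error? For fixed $z$ the proved rates for $q,P,D$ are $t^{-1},t^{-1/2},t^{-1/2}$, whereas the computations in \cite[Section 1.7]{lm} suggest $t^{-5/4},t^{-3/4},t^{-1}$. Also, the proved error is smaller than the leading term of $P$ only for $z=o(t^{1/3})$.
\item Does an unstable medium decay to the stable state when $r(0)=0$ but $q_0\neq0$? This is asked in \cite[Section 1.6]{lm}.
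\end{itemize}
This paper answers all three.

The closest later work is that of Kotlyarov and Minakov \cite{km} on the unstable medium. Besides a region where $z/t\to\infty$, they treat sectors in which $z/t$ is bounded away from $0$ and $\infty$. There they assume, among other things, that the pulse has compact support and that the zeros of the reflection coefficient are simple, nonreal and of distinct moduli. They obtain asymptotics with error $\OO(t^{-1})$ and show that these zeros, rather than the eigenvalues, generate solitons. Wu, Huang and He \cite{whh} obtain asymptotics in cones for the reduced Maxwell-Bloch equations, with finitely many simple eigenvalues and no spectral singularities.

Our starting point is a factorization problem on a circle. This way of treating characteristic problems goes back to Krichever \cite{kr}, and circles were used to avoid singular scattering data by Zhou \cite{z1989} and by Bilman and Miller \cite{bm}. The triangular factorizations and the scalar function of Section~\ref{s:nonresonant} are those of the Deift-Zhou method \cite{dz}. However, we build no local parametrices and solve no small-norm problem. Two eigenfunctions are bounded by $1$ a priori, and this lets us compare two exact solutions directly by Cauchy's formula. Spectral singularities are then handled by compactness and the theory of bounded analytic functions.

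\begin{remark}[On notation]
Matrices and vectors are in boldface, except for the identity $\I$ and the Pauli matrices $\sigma_j$. The standard basis of $\Complex^2$ is $\be_1,\be_2$, and $\|\cdot\|$ is the operator norm. The open upper half-plane is $\Complex_+$, and $f^*(\lambda)\coloneqq\overline{f(\overline\lambda)}$. The letter $C$ denotes constants independent of $(t,z)$. Numbered references to \cite{lm} are to its arXiv version.
\end{remark}

\subsection{Assumptions and scattering data}
\begin{assumption}[Basic condition]
\label{a:L1}
$q_0\in L^1(0,\infty)$ and $q_0\ne0$.
\end{assumption}
For error estimates we will add the following.
\begin{assumption}[Decay]
\label{a:decay}
$\int_0^\infty t|q_0(t)|\dd t<\infty$, and $q_0(t)=\OO(t^{-N})$ as $t\to+\infty$ for some $N\ge2$.
\end{assumption}
Under Assumption~\ref{a:L1}, the integrated form of \eqref{e:mbe} has a unique solution with $P$ and $D$ continuous (Appendix~\ref{s:existence}). We write
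\[
p(t,z)\coloneqq q(t,z)-q_0(t)=-\int_0^zP(t,z')\dd z',\qquad
\Q\coloneqq\begin{pmatrix}0&q\\-\overline q&0\end{pmatrix},\qquad
\brho\coloneqq\begin{pmatrix}D&P\\\overline P&-D\end{pmatrix},
\]
and $\Q_0(t)\coloneqq\Q(t,0)$. The ground state is $\brho=-\sigma_3$. The Lax pair is
\begin{equation}
\label{e:lax}
\bPhi_t=(\ii\lambda\sigma_3+\Q)\bPhi,\qquad\bPhi_z=-\frac{\ii}{2\lambda}\brho\,\bPhi.
\end{equation}
Let $\J=\I$ if $D_-=-1$ and $\J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ if $D_-=1$, so that $\brho(0,z)=-\J\sigma_3\J^{-1}$. Let $\bPhi(t,z;\lambda)$ solve \eqref{e:lax} with $\bPhi(0,0;\lambda)=\J$. Define entire functions $a(t;\cdot)$ and $b(t;\cdot)$ by
\begin{equation}
\label{e:G}
\G(t;\lambda)\coloneqq\ee^{-\ii\lambda t\sigma_3}\bPhi(t,0;\lambda)=\begin{pmatrix}a^*(t;\lambda)&b^*(t;\lambda)\\-b(t;\lambda)&a(t;\lambda)\end{pmatrix}.
\end{equation}
As $t\to+\infty$ they converge uniformly on $\overline{\Complex_+}$ to functions $a(\lambda)$ and $b(\lambda)$, with $|a|^2+|b|^2=1$ on $\Real$. In terms of the scattering matrix of \cite{lm}, for which $r=S_{2,1}/S_{1,1}$,
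\[
(a,b)=(S_{1,1},S_{2,1})\quad\text{if }D_-=-1,\qquad(a,b)=(S_{2,1},-S_{1,1})\quad\text{if }D_-=1.
\]
So the zeros of $a$ are the eigenvalues and spectral singularities in the stable case, and the zeros of $r$ in the unstable case. Since $\brho(t,0)=-\G(t;0)\sigma_3\G(t;0)^{-1}$, the final state of the edge of the medium is
\begin{equation}
\label{e:edge}
P(+\infty,0)=2\overline{a(0)b(0)},\qquad D(+\infty,0)=1-2|a(0)|^2.
\end{equation}
For real $\lambda$ we put $\eta(\lambda)\coloneqq\arccos|a(\lambda)|$ and $\nu(\lambda)\coloneqq-\pi^{-1}\ln|a(\lambda)|$.

\subsection{The self-similar solutions}
Throughout, for $t>0$,
\[
x\coloneqq\sqrt{2tz},\qquad\lo\coloneqq\sqrt{\frac z{2t}}=\frac x{2t}=\frac zx,\qquad L\coloneqq\ln(2+x).
\]
For $\eta\in[0,\frac12\pi]$, let $\psi(x;\eta)$ be the regular solution of the following form of the PIII equation:
\begin{equation}
\label{e:psi}
\psi''+x^{-1}\psi'+4\sin\psi=0,\qquad\psi(0)=2\eta,\quad\psi'(0)=0.
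\end{equation}
\begin{definition}[Self-similar solutions]
\label{d:ss}
Given $a_\sharp,b_\sharp\in\Complex$ with $|a_\sharp|^2+|b_\sharp|^2=1$, let $\eta=\arccos|a_\sharp|$ and $\xi=\ee^{-\ii\arg(a_\sharp b_\sharp)}$. The self-similar solution with parameters $(a_\sharp,b_\sharp)$ is
\[
q_\sharp=\tfrac12\xi\lo\psi'(x;\eta),\qquad P_\sharp=\xi\sin\psi(x;\eta),\qquad D_\sharp=-\cos\psi(x;\eta).
\]
It does not depend on $\xi$ if $a_\sharp b_\sharp=0$. For the parameters $(a(0),b(0))$ we write $q_\sss$, $P_\sss$, $D_\sss$ and $\brho_\sss$.
\end{definition}
Direct substitution shows that these fields solve the differential equations in \eqref{e:mbe}. The solution $(q_\sss,P_\sss,D_\sss)$ takes the values \eqref{e:edge} at $x=0$, and under the hypotheses of \cite[Theorem 3]{lm} it is the solution that appears there. If $a(0)=0$, then $\brho_\sss\equiv\sigma_3$.

It is convenient to combine the fields into the two \emph{modes}
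\[
B_\pm\coloneqq P\mp\ii p/\lo.
\]
The modes of a self-similar solution are $B_+^\sharp=\xi\beta$ and $B_-^\sharp=\xi\overline\beta$, where $\beta(x;\eta)\coloneqq\sin\psi-\frac12\ii\psi'$. For $0<\eta<\frac12\pi$ and $\nu=-\pi^{-1}\ln\cos\eta$, it is shown in \cite[Section 2.3]{lm} that as $x\to+\infty$ one has $\cos\psi\to1$ and
\begin{equation}
\label{e:beta}
\beta(x;\eta)=\sqrt{8\nu/x}\,\ee^{\ii\varphi}+\OO(x^{-3/2}),\qquad\varphi=2x-\nu\ln(8x)-\tfrac14\pi+\arg\Gamma(1+\ii\nu).
\end{equation}
In particular, $\brho_\sss\to-\sigma_3$ as $x\to+\infty$ whenever $a(0)\ne0$.

\subsection{Asymptotic regimes}
We label a ray in the quarter plane by its value of $\lo\in[0,\infty]$.
\begin{definition}[Resonant rays]
Let $\mathcal R\subset[0,\infty]$ consist of the moduli of the zeros of $a$ in $\overline{\Complex_+}$, together with $\infty$ if $D_-=1$. A compact set $K\subset[0,\infty]$ is \emph{nonresonant} if it is disjoint from $\mathcal R$.
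\end{definition}
By Lemma~\ref{l:scattering} below, $\mathcal R$ is closed and has measure zero. For a stable medium and a pulse without eigenvalues or spectral singularities, $\mathcal R$ is empty.

For $0<\ell<\infty$ with $\ell\notin\mathcal R$, and under Assumption~\ref{a:decay}, we define
\begin{equation}
\label{e:chi}
\chi_\pm(\ell)\coloneqq\frac2\pi\Re\int_\ell^{-\ell}\ln\left(\frac{a(\lambda)}{a(\pm\ell)}\right)\frac{\dd\lambda}{\lambda\mp\ell},\qquad
\xi_\pm(\ell)\coloneqq\ee^{\ii\chi_\pm(\ell)-\ii\arg(a(\pm\ell)b(\pm\ell))}.
\end{equation}
The path is the upper semicircle $|\lambda|=\ell$, and the logarithm is the continuous branch that vanishes at $\lambda=\pm\ell$.

\subsection{Results}
Our main result gives necessary and sufficient conditions, valid for every integrable pulse. A limit is understood to hold along every sequence of points $(t,z)$ in the stated regime.

\begin{theorem}[Criterion for self-similar asymptotics]
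\label{t:main}
Let $q_0$ satisfy Assumption~\ref{a:L1}.
\begin{enumerate}
\item[(i)] $\brho-\brho_\sss\to0$ as $t\to+\infty$ with $z=o(t)$ if and only if $a(0)\ne0$, that is, if and only if $D(+\infty,0)\ne1$.
\item[(ii)] Let $0<\ell<\infty$. Then $\brho\to-\sigma_3$ as $t\to+\infty$ with $\lo\to\ell$ if and only if $a$ has no zero of modulus $\ell$ in the open half-plane $\Complex_+$.
\item[(iii)] If $D_-=-1$, then $\brho\to-\sigma_3$ as $t\to+\infty$ with $\lo\to\infty$.
\end{enumerate}
\end{theorem}

Thus real zeros of $a$ away from the origin have no effect at this order, whatever their structure. By (ii), every nonzero integrable pulse takes an unstable medium to the ground state along all but countably many rays.

\begin{corollary}[Exact domain of validity]
\label{c:domain}
Let $\Lambda_*\in[0,\infty]$ be the infimum of the moduli of the zeros of $a$ in $\Complex_+\cup\{0\}$. As $t\to+\infty$, the supremum of $\|\brho-\brho_\sss\|$ over $0\le z\le2\Lambda^2t$ tends to zero if $0<\Lambda<\Lambda_*$, and does not if $\Lambda>\Lambda_*$. In a stable medium, the supremum over all $z\ge0$ tends to zero if and only if $q_0$ has no eigenvalues and no spectral singularity at the origin.
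\end{corollary}
\begin{proof}
Every sequence of points has a subsequence along which $\lo$ converges in $[0,\infty]$. If the limit is positive and $a(0)\ne0$, then $\brho_\sss\to-\sigma_3$. Now apply Theorem~\ref{t:main}.
\end{proof}

The next theorem is the quantitative form of Theorem~\ref{t:main}(i). It contains \cite[Theorem 3]{lm}, because $K=[0,\Lambda]$ is nonresonant for small $\Lambda$ whenever $a(0)\neq0$.

\begin{theorem}[Global asymptotics --- optimal error]
\label{t:sharp}
Let $q_0$ satisfy Assumptions~\ref{a:L1} and~\ref{a:decay}, let $a(0)\ne0$, and let $K\subset[0,\infty)$ be nonresonant. As $t\to+\infty$, uniformly for $z>0$ with $\lo\in K$,
\begin{equation}
\label{e:sharp}
\begin{aligned}
q&=q_0(t)+q_\sss+\OO\big(z^2(1+x)^{-5/2}L\big)+\OO(\lo t^{1-N}),\\
P&=P_\sss+\OO\big(z(1+x)^{-3/2}L\big)+\OO(t^{1-N}),\\
D&=D_\sss+\OO\big(z(1+x)^{-2}L\big)+\OO(t^{1-N}).
\end{aligned}
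\end{equation}
The logarithm comes from a phase shift of the modes:
\begin{equation}
\label{e:shift}
B_\pm=(1+x)^{\mp\ii(\nu(\pm\lo)-\nu(0))}B_\pm^\sss+\OO\big(\lo(1+x)^{-1/2}\big)+\OO(t^{1-N}).
\end{equation}
\end{theorem}

\begin{corollary}[Sharpness]
\label{c:sharp}
Let $q_0$ be a Schwartz function supported in $t\ge0$, with $0<|a(0)|<1$.
\begin{enumerate}
\item[(i)] For fixed $z>0$, as $t\to+\infty$,
\begin{align*}
q&=\big(1-\tfrac12\ii\nu'(0)\lo\ln t\big)q_\sss+\OO(t^{-5/4}),\\
P&=\big(1-\tfrac12\ii\nu'(0)\lo\ln t\big)P_\sss+\OO(t^{-3/4}),\qquad D=D_\sss+\OO(t^{-1}).
\end{align*}
In particular,
\[
\limsup_{t\to+\infty}\frac{t^{3/4}}{\ln t}|P-P_\sss|=|\nu'(0)|\sqrt{\nu(0)}\,(z/2)^{1/4}.
\]
\item[(ii)] For fixed $z>0$, each of the bounds $q-q_\sss=o(t^{-5/4})$, $P-P_\sss=o(t^{-3/4})$ and $D-D_\sss=o(t^{-1})$ holds for at most one of the delayed pulses $q_0(\cdot-s)$, $s\ge0$.
\item[(iii)] If $t,x\to+\infty$ with $z=o(t/\ln^2t)$, then $B_\pm/B_\pm^\sss\to1$. On the curve $z=2\gamma^2t/\ln^2t$ with $\gamma>0$, one has instead $B_\pm/B_\pm^\sss\to\ee^{-\ii\gamma\nu'(0)}$.
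\end{enumerate}
\end{corollary}
\begin{proof}
The function $\nu$ is smooth near $0$, so the first factor in \eqref{e:shift} is $\exp(-\ii(\nu'(0)\lo+\OO(\lo^2))\ln(1+x))$ for both signs. With \eqref{e:beta}, this gives (iii) and the statements on $q$ and $P$ in (i). It follows that $|P|^2=|P_\sss|^2+\OO(t^{-1})$, and $D=-\sqrt{1-|P|^2}$ for large $t$ completes (i).

A delay translates the solution in $t$ and does not change $a(0)$ or $b(0)$. So if $P-P_\sss=o(t^{-3/4})$ for two delays $s_1\neq s_2$, then $P_\sss(t+s_1,z)-P_\sss(t+s_2,z)=o(t^{-3/4})$, and likewise for $q$ and $D$. This is impossible. Indeed, by \eqref{e:psi} and \eqref{e:beta}, the $t$-derivatives of $q_\sss,P_\sss,D_\sss$ are to leading order sinusoids in $\varphi$ with nonzero amplitudes proportional to $t^{-5/4},t^{-3/4},t^{-1}$, and $\varphi$ changes by $o(1)$ in bounded time.
\end{proof}

So the rate suggested by the numerics in \cite{lm} is correct for $D$. For $q$ and $P$ it is correct exactly when $\nu'(0)=0$, as it is for real pulses, for which $\nu$ is even. The case $\nu'(0)\ne0$ does occur under the hypotheses of \cite{lm}. To see this, take a nonzero Schwartz pulse with $\|q_0\|_{L^1}<1$ and multiply it by $\ee^{-2\ii\lambda_1t}$. This replaces $r(\lambda)$ by $r(\lambda+\lambda_1)$, and one can choose $\lambda_1\in\Real$ where $|r|^2$ has nonzero derivative.

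To go beyond $z=o(t/\ln^2t)$, we give each mode its own PIII parameters.

\begin{theorem}[Global asymptotics --- modulated formula]
\label{t:uniform}
Let $q_0$ satisfy Assumptions~\ref{a:L1} and~\ref{a:decay}, and let $K\subset[0,\infty]$ be nonresonant. As $t\to+\infty$, uniformly for $z>0$ with $\lo\in K$,
\begin{align*}
B_+&=\xi_+(\lo)\,\beta(x;\eta(\lo))+\OO(t^{-1}\ln t),\\
B_-&=\xi_-(\lo)\,\overline{\beta(x;\eta(-\lo))}+\OO(t^{-1}\ln t),\\
D&=-\cos\psi(x;\eta(\lo))+\OO(t^{-1}\ln t).
\end{align*}
\end{theorem}

The fields are recovered from $P=\frac12(B_++B_-)$ and $q=q_0+\frac12\ii\lo(B_+-B_-)$. For a stable medium and the pulses of \cite{lm} one may take $K=[0,\infty]$, so that a single formula covers all $z>0$. For fixed $\lo$, inserting \eqref{e:beta} gives oscillatory asymptotics of the kind found in \cite{km}.

Finally, when $a(0)=0$, even the decay of the medium at fixed $z$ can fail.

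\begin{theorem}[Exceptional pulses in an unstable medium]
\label{t:exceptional}
Let $D_-=1$.
\begin{enumerate}
\item[(i)] For every $z_0>0$ there is a nonzero Schwartz pulse supported in $t\ge0$, without eigenvalues or spectral singularities, such that $D(t,z)\to1$ as $t\to+\infty$ for every $z\in[0,z_0]$.
\item[(ii)] There are smooth real pulses of arbitrarily small $L^1$ norm such that, for every $z>0$, $\liminf_{t\to+\infty}D(t,z)=-1$ and $\limsup_{t\to+\infty}D(t,z)=1$.
\end{enumerate}
\end{theorem}

\begin{remark}
We give no asymptotic formula in the regimes where Theorem~\ref{t:main} shows that the approximation fails, nor for $z/t\to\infty$ in an unstable medium. Results on solitons and on the latter regime are in \cite{km}. We do not claim that the logarithm in Theorem~\ref{t:uniform} is necessary.
\end{remark}

Section~\ref{s:apriori} contains the a priori estimates. Theorems~\ref{t:sharp} and~\ref{t:uniform} are proved in Section~\ref{s:nonresonant}. The proof of Theorem~\ref{t:main} begins there and is completed in Section~\ref{s:rays}. Theorem~\ref{t:exceptional} is proved in Section~\ref{s:exceptional}.

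\section{A priori analysis of the eigenfunctions}
\label{s:apriori}
The constructions of this section make sense for any integrable pulse and any $\J\in\mathrm{SU}(2)$, with $\brho(0,z)=-\J\sigma_3\J^{-1}$. In particular, the self-similar solution with parameters $(a_\sharp,b_\sharp)$ is the solution with zero pulse and
\[
\J=\G_\sharp\coloneqq\begin{pmatrix}\overline{a_\sharp}&\overline{b_\sharp}\\-b_\sharp&a_\sharp\end{pmatrix}.
\]
For this solution $\G(t;\lambda)\equiv\G_\sharp$ and $p=q_\sharp$. We mark the objects that belong to it with $\sharp$.

\subsection{Transfer matrices}
For $s\le t$, let
\[
\T(t,s)\coloneqq\bPhi(t,0)\bPhi(s,0)^{-1},\qquad\Z\coloneqq\bPhi(t,z)\bPhi(t,0)^{-1}.
\]
The matrix $\T$ is entire in $\lambda$, and $\Z$ is entire in $1/\lambda$ with $\Z=\I-\frac{\ii}{2\lambda}\int_0^z\brho\dd z'+\OO(\lambda^{-2})$. Both have determinant one and the symmetry
\begin{equation}
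\label{e:sym}
\mathbf A(\lambda)=\sigma_2\overline{\mathbf A(\overline\lambda)}\sigma_2.
\end{equation}
Such a matrix is unitary on $\Real$ and satisfies $\|\mathbf A(\lambda)\|=\|\mathbf A(\lambda)^{-1}\|=\|\mathbf A(\overline\lambda)\|$. Since $\Q$ is skew-Hermitian and $\brho$ is Hermitian with norm one, \eqref{e:lax} gives
\begin{equation}
\label{e:contraction}
\|\ee^{\ii\lambda(t-s)}\T(t,s)^{\pm1}\|\le1,\qquad\|\ee^{-\ii z/(2\lambda)}\Z\|\le1,\qquad\Im\lambda\ge0.
\end{equation}
The first bound also holds for the transfer matrix in $t$ at any fixed $z$. We denote the mass of the tail of the pulse by
\[
m(\tau)\coloneqq\int_\tau^\infty|q_0(s)|\dd s.
\]

\begin{lemma}[Scattering data]
\label{l:scattering}
Let $\Im\lambda\ge0$ and $0\le\tau\le t\le\infty$, with $t$ finite wherever it appears in an exponential.
\begin{enumerate}
\item[(a)] $|a(t;\lambda)|\le1$, $|b(t;\lambda)|\le1$ and $|b^*(t;\lambda)|\le|\ee^{-2\ii\lambda t}|$. The quantities
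\[
|a(t;\lambda)-a(\tau;\lambda)|,\qquad|b(t;\lambda)-b(\tau;\lambda)|,\qquad|\ee^{\ii\lambda(t-\tau)}T_{2,2}(t,\tau)-1|
\]
are at most $m(\tau)$.
\item[(b)] The vector $\bv\coloneqq\ee^{-\ii\lambda t}\bPhi(t,0)\,(a(\lambda),b(\lambda))^\top$ satisfies $|\bv|\le1$ and $|\bv-\be_1|\le m(t)$.
\item[(c)] On $\overline{\Complex_+}$, the functions $a(t;\cdot)$ and $b(t;\cdot)$ are Lipschitz with constant $2\int_0^ts|q_0(s)|\dd s$.
\item[(d)] For the problem \eqref{e:mbe} under Assumption~\ref{a:L1}, $\mathcal R$ is closed and has measure zero.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $(-b(t;\lambda),a(t;\lambda))=\ee^{\ii\lambda t}\be_2^\top\T(t,0)\J$ and $b^*(t;\lambda)=\ee^{-\ii\lambda t}\be_1^\top\T(t,0)\J\be_2$. The $t$-derivative of $\ee^{\ii\lambda(t-\tau)}\be_2^\top\T(t,\tau)$ is $-\overline{q_0}\,\ee^{\ii\lambda(t-\tau)}\be_1^\top\T(t,\tau)$. So (a) follows from \eqref{e:contraction}.

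Since $(a(s;\lambda),b(s;\lambda))^\top=\G(s;\lambda)^{-1}\be_1$, the vector $\bv$ is the limit as $s\to+\infty$ of $\ee^{\ii\lambda(s-t)}\T(s,t)^{-1}\be_1$. This has length at most $1$, equals $\be_1$ at $s=t$, and has $s$-derivative of length at most $|q_0(s)|$. This proves (b).

The equation
\begin{equation}
\label{e:Geq}
\partial_t\G=\ee^{-\ii\lambda t\sigma_3}\Q_0\ee^{\ii\lambda t\sigma_3}\G
\end{equation}
and Duhamel's formula give
\begin{equation}
\label{e:Gprime}
\partial_\lambda\G(t;\lambda)=-2\ii\,\ee^{-\ii\lambda t\sigma_3}\int_0^ts\,\T(t,s)\sigma_3\Q_0(s)\T(s,0)\J\dd s.
\end{equation}
The second row of this identity yields (c).

For (d) we use the standard fact that $S_{1,1}\to1$ and $S_{2,1}\to0$ as $\lambda\to\infty$ in $\overline{\Complex_+}$. The proof in \cite[Appendix B]{lm} requires only $q_0\in L^1$. It follows that $\mathcal R$ is closed. A nonzero bounded analytic function has countably many zeros in $\Complex_+$, and its boundary values vanish only on a null set. So it suffices to show that $a\not\equiv0$, which is clear if $D_-=-1$.

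Suppose that $D_-=1$ and $a\equiv0$. Then $\bv=-b\,\mathbf y$ with $\mathbf y=\ee^{-\ii\lambda t}\T(t,0)\be_1$, and $b\to-1$ at infinity. The entire function $\mathbf y$ is therefore bounded in the upper half-plane, by (b). It is bounded in the lower one by \eqref{e:contraction} and \eqref{e:sym}, so it does not depend on $\lambda$. The equation $\partial_ty_2=-2\ii\lambda y_2-\overline{q_0}y_1$ then forces $y_2=0$, $|y_1|=1$ and $q_0=0$.
\end{proof}

\subsection{A Riemann-Hilbert problem on a circle}
Fix $t,z>0$. For $0\le s<t$, set
\[
\theta_s\coloneqq\lambda(t-s)+\frac z{2\lambda},\qquad\lambda_s\coloneqq\sqrt{\frac z{2(t-s)}},\qquad\theta\coloneqq\theta_0.
\]
Since $\Im\theta_s=(t-s)(1-\lambda_s^2/|\lambda|^2)\Im\lambda$, the phase $\theta_s$ is real on the circle $|\lambda|=\lambda_s$. In $\Complex_+$, its imaginary part is positive outside this circle and negative inside. Define
\[
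\N^\inn\coloneqq\bPhi(t,z)\ee^{-\ii\theta\sigma_3},\qquad\N^\out\coloneqq\Z\ee^{-\ii z\sigma_3/(2\lambda)},\qquad\bu\coloneqq\N^\inn\be_2,\qquad\bw\coloneqq\N^\out\be_1.
\]
Because $\bPhi(0,z)=\J\ee^{\ii z\sigma_3/(2\lambda)}$, the matrix $\N^\inn\ee^{\ii\lambda t\sigma_3}$ is the solution of the $t$-equation in \eqref{e:lax} that equals $\J$ at $t=0$. Hence $\N^\inn$ is entire in $\lambda$, while $\N^\out$ is entire in $1/\lambda$ and equals $\I$ at infinity. Both satisfy \eqref{e:sym}. They are related by the jump condition
\begin{equation}
\label{e:jump}
\N^\inn=\N^\out\ee^{\ii\theta\sigma_3}\G(t;\lambda)\ee^{-\ii\theta\sigma_3},\qquad\lambda\ne0,
\end{equation}
and the fields are recovered from
\begin{equation}
\label{e:recover}
\brho=-\N^\inn(0)\sigma_3\N^\inn(0)^{-1},\qquad p=-2\ii\lim_{\lambda\to\infty}\lambda N^\out_{1,2}.
\end{equation}
By \eqref{e:contraction} and \eqref{e:jump},
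\begin{equation}
\label{e:apriori}
|\bu|\le1,\qquad|\bw|\le1,\qquad\det(\bw,\bu)=a(t;\lambda),\qquad\lambda\in\overline{\Complex_+}\setminus\{0\}.
\end{equation}
The other two columns are given by
\begin{equation}
\label{e:columns}
\N^\inn\be_1=\frac{\bw-b(t;\lambda)\ee^{-2\ii\theta}\bu}{a(t;\lambda)},\qquad\N^\out\be_2=\frac{\bu-b^*(t;\lambda)\ee^{2\ii\theta}\bw}{a(t;\lambda)}.
\end{equation}

Now consider a second solution, marked with a tilde, at the same point $(t,z)$. Put
\[
\mathbf H\coloneqq\N^\inn(\widetilde\N^\inn)^{-1}-\N^\out(\widetilde\N^\out)^{-1}=\bPhi\widetilde\bPhi^{-1}-\Z\widetilde\Z^{-1}.
\]
On any counterclockwise circle centered at $0$ and enclosing $\lambda$, Cauchy's formula gives
\begin{equation}
\label{e:cauchy}
\N^\inn(\lambda)\widetilde\N^\inn(\lambda)^{-1}-\I=\frac1{2\pi\ii}\oint\frac{\mathbf H(\lambda')}{\lambda'-\lambda}\dd\lambda',\qquad p-\widetilde p=\frac1\pi\oint H_{1,2}(\lambda')\dd\lambda'.
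\end{equation}

\begin{lemma}[Bounded similarity variable]
\label{l:bounded}
For $x\le x_0$ there is a constant $C=C(x_0)$ such that
\[
\|\brho-\brho_\sss\|+z^{-1}|p-q_\sss|\le C\Big(z\int_0^ts|q_0(s)|\dd s+m(t)\Big).
\]
\end{lemma}
\begin{proof}
Take the second solution to be self-similar, with $\G_\sharp=\G(+\infty;0)$. Then
\[
\mathbf H=\Z\ee^{\ii\lambda t\sigma_3}\big(\G(t;\lambda)\G_\sharp^{-1}-\I\big)\ee^{-\ii\lambda t\sigma_3}\Z_\sharp^{-1}.
\]
On the circle $|\lambda|=z$ we have $|\lambda|t\le x_0^2/2$, so the outer factors are bounded. The middle factor is estimated by \eqref{e:Gprime} and Lemma~\ref{l:scattering}(a). Now use \eqref{e:cauchy} and \eqref{e:recover}.
\end{proof}

\subsection{Removing the tail of the pulse}
From now on, a tilde marks the solution for the pulse that equals $q_0$ on $[0,\tau]$ and vanishes afterwards. Its scattering data are $\widetilde a=a(\tau;\cdot)$ and $\widetilde b=b(\tau;\cdot)$.

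\begin{lemma}[Truncation]
\label{l:tail}
Let $0<\tau<t$ and $0<c\le\frac12$. Suppose that $m(\tau)\le c$, and that $|a|\ge2c$ on the closed upper semicircle $|\lambda|=\lambda_\tau$. Then $\|\widetilde\N^\out\|\le2/c$ for $|\lambda|\ge\lambda_\tau$. Moreover, with $C$ depending only on $c$,
\[
\|\brho-\widetilde\brho\|+\sup_{|\lambda|\le\lambda_\tau/2}\|\N^\inn(\widetilde\N^\inn)^{-1}-\I\|\le Cm(\tau),\qquad|p-\widetilde p|\le C\int_\tau^t\lambda_s|q_0(s)|\dd s.
\]
\end{lemma}
\begin{proof}
Let $\W_s\coloneqq\Z\T(t,s)=\bPhi(t,z)\bPhi(s,0)^{-1}$. We claim that $\|\W_s\|\le8/c$ on the circle $|\lambda|=\lambda_s$, for $\tau\le s<t$. By \eqref{e:sym} we may assume that $\Im\lambda\ge0$. We use the elementary inequality
\begin{equation}
\label{e:two}
\|\W\|\le\frac{2\max(|\W\mathbf y|,|\W\mathbf y'|)}{|\det(\mathbf y,\mathbf y')|}\qquad\text{for }|\mathbf y|,|\mathbf y'|\le1.
\end{equation}
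The first vector will always be $\mathbf y_s=\ee^{\ii\lambda(t-s)}\T(t,s)^{-1}\be_1$, for which $\W_s\mathbf y_s=\ee^{\ii\theta_s}\bw$.

For $s=\tau$, take $\mathbf y'=\ee^{\ii\lambda\tau}\bPhi(\tau,0)\be_2$. Then $\W_\tau\mathbf y'=\ee^{-\ii\theta_\tau}\bu$ and $\det(\mathbf y_\tau,\mathbf y')=a(t;\lambda)$, which has modulus at least $c$. So $\|\W_\tau\|\le2/c$ on $|\lambda|=\lambda_\tau$. On the set $\Im\lambda\ge0$, $|\lambda|\ge\lambda_\tau$, the analytic matrix $\ee^{\ii\theta_\tau}\W_\tau$ is bounded by \eqref{e:contraction}, and it is unitary for real $\lambda$. By the Phragm\'en-Lindel\"of principle, its norm is at most $2/c$ on this whole set.

For $s>\tau$, take $\mathbf y'=\ee^{\ii\lambda(s-\tau)}\T(s,\tau)\be_2$. Then $\W_s\mathbf y'=\ee^{-\ii\theta_s}\ee^{\ii\theta_\tau}\W_\tau\be_2$ has length at most $2/c$ on $|\lambda|=\lambda_s$. Also, $\det(\mathbf y_s,\mathbf y')=\ee^{\ii\lambda(t-\tau)}T_{2,2}(t,\tau)$ has modulus at least $\frac12$ by Lemma~\ref{l:scattering}(a). The claim follows from \eqref{e:two}.

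The same bounds hold for $\widetilde\W_s$. Since $\widetilde\N^\out=\widetilde\W_\tau\ee^{-\ii\theta_\tau\sigma_3}$, the maximum principle gives the first assertion. Next, Duhamel's formula gives
\[
\mathbf H=\Z\big(\T(t,\tau)\widetilde\T(t,\tau)^{-1}-\I\big)\widetilde\Z^{-1}=\int_\tau^t\W_s\Q_0(s)\widetilde\W_s^{-1}\dd s.
\]
Insert this in \eqref{e:cauchy}, exchange the integrals, and for each $s$ move the circle to $|\lambda'|=\lambda_s$. There the integrand $\W_s\Q_0\widetilde\W_s^{-1}$ has norm at most $64c^{-2}|q_0(s)|$. The remaining assertions follow.
\end{proof}

\section{Analysis away from the resonant rays}
\label{s:nonresonant}
Let $K$ be nonresonant and let $\lo\in K$. We use the variable $k=\lambda/\lo$, in which $2\theta=x(k+k^{-1})$. By compactness there are $\epsilon\in(0,1]$ and $c\in(0,\frac12]$, independent of $\lo$, such that
\begin{equation}
\label{e:annulus}
|a(\lo k)|\ge2c\quad\text{on}\quad\mathcal A\coloneqq\{k:\Im k\ge0,\ \ee^{-\epsilon}\le|k|\le\ee^\epsilon\}.
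\end{equation}
Except in Section~\ref{s:ends}, we assume that $q_0$ satisfies Assumption~\ref{a:decay}. We truncate it at
\[
\tau=(1-\ee^{-\epsilon})t,\qquad\text{so that}\qquad\lambda_\tau=\ee^{\epsilon/2}\lo.
\]
We take $t$ so large that $m\coloneqq m(\tau)\le c$. Then $m=\OO(t^{1-N})$, and Lemma~\ref{l:tail} gives
\begin{equation}
\label{e:trunc}
|B_\pm-\widetilde B_\pm|+|D-\widetilde D|\le Cm+C\int_\tau^t\sqrt{\frac t{t-s}}\,|q_0(s)|\dd s=\OO(t^{1-N}).
\end{equation}
Constants in this section may depend on $q_0$ and $K$.

\subsection{A scalar factorization}
Let $\Sigma_\pm$ be the upper and lower halves of the counterclockwise unit circle. Let $\Gamma_\pm\subset\mathcal A$ be the arcs from $1$ to $-1$ given by
\[
k_\pm(\phi)\coloneqq\exp\big(\pm\tfrac12\epsilon\sin\phi+\ii\phi\big),\qquad0\le\phi\le\pi.
\]
On $\Gamma_\pm$, the quantities $|k-1|$, $|k+1|$ and the distance to the unit circle are comparable to $\phi$, $\pi-\phi$ and $\sin\phi$ respectively. Also $|\ee^{\pm2\ii\theta}|\le\ee^{-\epsilon x\sin^2\phi}$ there. We will repeatedly use the following bounds, for $j=0,1$ and $n=0,1$:
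\begin{equation}
\label{e:gauss}
\int_0^\pi\sin^j\phi\,\Big(\ln\frac2{\sin\phi}\Big)^n\ee^{-\frac12\epsilon x\sin^2\phi}\dd\phi\le C(1+x)^{-(j+1)/2}L^n.
\end{equation}

For $h$ Lipschitz on $\mathcal A$ and analytic in its interior, put
\[
F[h](k)\coloneqq\frac1{2\pi\ii}\int_{\Sigma_+}\frac{h(k')\dd k'}{k'-k}-\frac1{2\pi\ii}\int_{\Sigma_-}\frac{h^*(k')\dd k'}{k'-k},\qquad|k|\ne1.
\]
On $\mathcal A$, define $f[h]\coloneqq F[h]$ for $|k|>1$ and $f[h]\coloneqq F[h]-h$ for $|k|<1$. By the Plemelj formula, $f[h]$ is analytic in the interior of $\mathcal A$ and continuous on $\mathcal A\setminus\{\pm1\}$. One checks directly that
\begin{equation}
\label{e:F0}
F[h]^*=-F[h],\qquad F[h](\infty)=0,\qquad F[h](0)=\frac\ii\pi\int_0^\pi\Im h(\ee^{\ii\phi})\dd\phi.
\end{equation}

\begin{lemma}
\label{l:scalar}
The following hold, with constants depending only on $\epsilon$.
\begin{enumerate}
\item[(a)] $|\Re F[h]|$ and $|\Re f[h]|$ are at most $C\sup|h|$. On $\Gamma_\pm$, $|f[h]|\le C\sup|h|\ln(2/\sin\phi)$.
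\item[(b)] If $|h(k)|\le\Lambda|k-1|$ on $\mathcal A$, then on $\Gamma_\pm$,
\[
\Big|f[h](k)+\frac\ii\pi\Re\int_{\Sigma_+}\frac{h(k')\dd k'}{k'-1}\Big|\le C\Lambda\phi\ln\frac2{\sin\phi}.
\]
\item[(c)] If $h$ is constant with $\Re h=-\pi\nu$, then $\ee^{-2f[h]}=\big(\frac{k-1}{k+1}\big)^{2\ii\nu}$, with the principal branch.
\end{enumerate}
\end{lemma}
\begin{proof}
Deform $\Sigma_\pm$ inward to the circle of radius $\ee^{-\epsilon}$, keeping the endpoints $\pm1$ fixed. This expresses $F[h]$ for $|k|>1$, and its continuation $f[h]$, as a Cauchy integral over the smaller circle plus
\[
-\frac1{\pi\ii}\int_{\{k'\in\Real:\ \ee^{-\epsilon}<|k'|<1\}}\frac{\Re h(k')\dd k'}{k'-k}.
\]
The real part of this term is a Poisson integral, and so has modulus at most $\sup|h|$. The integral over the smaller circle is bounded for $|k|\ge\ee^{-\epsilon/2}$. For $|k|\le\ee^{-\epsilon/2}$ the original integrals are bounded. With $F[h]^*=-F[h]$, this proves the first part of (a). The second part follows from the bound $\oint|\mathrm dk'|/|k'-k|\le C\ln(2/\sin\phi)$ for $k\in\Gamma_\pm$.

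For (b), use the same bound after writing
\[
\frac1{k'-k}=\frac1{k'-1}+\frac{k-1}{(k'-1)(k'-k)}.
\]
The first term contributes the constant $-\frac\ii\pi\Re\int_{\Sigma_+}h(k')(k'-1)^{-1}\dd k'$. Part (c) is an explicit integration.
\end{proof}

Let $h_\infty(k)\coloneqq\ln a(\lo k)$, with $|\Im h_\infty(1)|\le\pi$. Let $h(k)\coloneqq\ln\widetilde a(\lo k)$ be the branch close to $h_\infty$. By \eqref{e:annulus} and Lemma~\ref{l:scattering},
\begin{equation}
\label{e:h}
|h-h_\infty|\le Cm,\qquad|h_\infty(k)-h_\infty(1)|\le C\lo|k-1|,\qquad|h|+|h_\infty|\le C.
\end{equation}
The last bound follows from the first two when $\lo$ is bounded. If $K$ is unbounded, then $D_-=-1$, and for large $\lo$ it follows from $a(\infty)=1$. We write $F=F[h]$ and $f=f[h]$.

\subsection{Comparing the solution with a self-similar solution}
Define
\[
\widehat\N^{\inn}\coloneqq\widetilde\N^{\inn}\ee^{F\sigma_3}\quad(|k|<1),\qquad\widehat\N^{\out}\coloneqq\widetilde\N^{\out}\ee^{F\sigma_3}\quad(|k|>1),\qquad\M\coloneqq(\widetilde\bw,\widetilde\bu/\widetilde a)\ee^{f\sigma_3}\quad(k\in\mathcal A).
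\]
The first two matrices are bounded and satisfy \eqref{e:sym}. By \eqref{e:apriori} and Lemma~\ref{l:scalar}(a), we have $\det\M=1$ and $\|\M\|\le C$ on $\mathcal A$, uniformly in $(t,z)$. By \eqref{e:columns}, the boundary values on $\Sigma_+$ are
\begin{equation}
\label{e:triangular}
\widehat\N^\inn=\M\begin{pmatrix}1&0\\-V\ee^{-2\ii\theta}&1\end{pmatrix},\qquad\widehat\N^\out=\M\begin{pmatrix}1&-R\ee^{2\ii\theta}\\0&1\end{pmatrix},\qquad R\coloneqq\frac{\widetilde b^*\ee^{-2f}}{\widetilde a},\quad V\coloneqq\widetilde a\widetilde b\,\ee^{2f}.
\end{equation}
The matrix $\X\coloneqq\widehat\N^\inn(0)$ lies in $\mathrm{SU}(2)$, and by \eqref{e:recover},
\begin{equation}
\label{e:X}
\widetilde P=2X_{1,1}X_{1,2},\qquad\widetilde D=-1+2|X_{1,2}|^2.
\end{equation}

We make the same definitions for a self-similar solution with $|a_\sharp|\ge c$, using the constant $h_\sharp=\ln a_\sharp$. With $\nu_\sharp=-\pi^{-1}\ln|a_\sharp|$, Lemma~\ref{l:scalar}(c) gives
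\begin{equation}
\label{e:Rsharp}
R_\sharp=\frac{\overline{b_\sharp}}{a_\sharp}\Big(\frac{k-1}{k+1}\Big)^{2\ii\nu_\sharp},\qquad V_\sharp=a_\sharp b_\sharp\Big(\frac{k-1}{k+1}\Big)^{-2\ii\nu_\sharp}.
\end{equation}
All these functions are uniformly bounded on $\mathcal A$, except possibly $R$. We therefore introduce its bounded counterpart $R_1\coloneqq\widetilde b^*(\lo)\ee^{-2f}/\widetilde a$. The distance between the two sets of data is measured by
\begin{gather*}
d(\phi)\coloneqq|R_1-R_\sharp|(k_+(\phi))+|V-V_\sharp|(k_-(\phi)),\\
I_j\coloneqq\int_0^\pi(\pi-\phi)^jd(\phi)\,\ee^{-\epsilon x\sin^2\phi}\dd\phi,\qquad j=0,1.
\end{gather*}
Finally, put
\[
\mu\coloneqq\frac{\lo}{1+x}\le\frac1{2t}.
\]

\begin{lemma}[Comparison]
\label{l:compare}
Uniformly in the self-similar solution, subject to $|a_\sharp|\ge c$,
\begin{gather}
\|\X-\I\|+|\widetilde B_+|\le C\big((1+x)^{-1/2}+\mu\big),\qquad\|\X_\sharp-\I\|+|B_+^\sharp|\le C(1+x)^{-1/2},\label{e:decay}\\
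|\widetilde B_+-B_+^\sharp|\le C\big(I_1+(1+x)^{-1/2}I_0+\mu\big),\qquad|\widetilde D-D_\sharp|\le C\big((1+x)^{-1/2}I_0+\mu\big).\label{e:compare}
\end{gather}
\end{lemma}
\begin{proof}
\emph{An exact identity.} Let $\E^\inn=\widehat\N^\inn(\widehat\N_\sharp^\inn)^{-1}$ and $\E^\out=\widehat\N^\out(\widehat\N_\sharp^\out)^{-1}$. Write $\E^\inn(0)=\I+\bDelta$ and $\E^\out=\I+\E_1/k+\cdots$. Then $\bDelta=\X\X_\sharp^{-1}-\I$, and the $(1,2)$ entry of $\E_1$ is $\ii(\widetilde p-q_\sharp)/(2\lo)$. By Cauchy's formula,
\[
\frac1{2\pi\ii}\oint_{|k|=1}(\E^\inn-\E^\out)\,\omega\dd k=\begin{cases}\bDelta,&\omega=k^{-1},\\\bDelta-\E_1,&\omega=1+k^{-1}.\end{cases}
\]
By \eqref{e:sym}, the integrals over $\Sigma_+$ and $\Sigma_-$ have the same norm. On $\Sigma_+$, \eqref{e:triangular} gives
\[
\E^\inn-\E^\out=\M\begin{pmatrix}0&(R-R_\sharp)\ee^{2\ii\theta}\\-(V-V_\sharp)\ee^{-2\ii\theta}&0\end{pmatrix}\M_\sharp^{-1}.
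\]
This is linear in the differences, and $\M$ and $\M_\sharp^{-1}$ are analytic and bounded on $\mathcal A$. So each term may be integrated over its own contour. We move the term with $V-V_\sharp$ to $\Gamma_-$ and the term with $R_1-R_\sharp$ to $\Gamma_+$. They contribute at most $CI_0$ when $\omega=k^{-1}$. They contribute at most $CI_1$ when $\omega=1+k^{-1}$, because this weight vanishes at $k=-1$.

\emph{The term with $R-R_1$.} By \eqref{e:Geq},
\[
(R-R_1)\ee^{2\ii\theta}=\frac{\ee^{-2f}}{\widetilde a}\int_0^\tau q_0(s)g_s\,\ee^{2\ii\theta_s}\dd s,\qquad g_s\coloneqq a(s;\lambda)-\ee^{2\ii(\lambda-\lo)s}a(s;\lo).
\]
By Lemma~\ref{l:scattering}, $|g_s|\le C\min\{1,(1+s)\lo|k-1|\}$ on $\mathcal A$. Let $k_s=\lambda_s/\lo$, so that $1\le k_s\le\ee^{\epsilon/2}$ and $k_s-1\le Cs/t$. For each $s$, we replace $\Sigma_+$ by the real segments $\pm[1,k_s]$ together with the arc $k_s\Gamma_+$. On the segments $|\ee^{2\ii\theta_s}|=1$, and on the arc $|\ee^{2\ii\theta_s}|\le\ee^{-\frac12\epsilon x\sin^2\phi}$. We must estimate the integral of $|g_s\,\omega\,\ee^{2\ii\theta_s}|$ along this path.

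If $x\le1$, the integral is at most $C(1+s)\lo\le C(1+s)\mu$. Now let $x\ge1$, so that $\mu$ is comparable to $1/t$. The segments contribute at most $Cs/t$. For $\omega=k^{-1}$, the arc contributes at most $C(1+s)\min\{1,\lo\}x^{-1/2}$. For $\omega=1+k^{-1}$, we use that $|k^2-1|\le C(s/t+\sin\phi)$ on the arc, and that $\min\{1,y\}\le\sqrt y$. This gives
\[
|g_s\omega|\le C\min\{1,(1+s)\lo(s/t+\sin\phi)\}\le C(1+s)\big(\sqrt{\lo/t}+\lo\sin\phi\big).
\]
By \eqref{e:gauss} and $\lo/x=1/(2t)$, the arc then contributes at most $C(1+s)/t$.

Integrating these bounds against $|q_0(s)|$, we obtain
\begin{equation}
\label{e:Delta}
\|\bDelta\|\le C\big(I_0+\min\{1,\lo\}(1+x)^{-1/2}+\mu\big),\qquad\|\bDelta-\E_1\|\le C(I_1+\mu).
\end{equation}

\emph{The fields.} First choose $\G_\sharp=\I$. Then $\X_\sharp=\I$, $q_\sharp=0$ and $d\le C$. So \eqref{e:Delta}, \eqref{e:gauss} and \eqref{e:X} give the first bound in \eqref{e:decay}. The second follows in the same way on comparing a self-similar solution with the one for $\G_\sharp=\I$. In that case the term with $R-R_1$ is absent.

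In general $\X-\X_\sharp=\bDelta\X_\sharp$. Hence, by \eqref{e:X}, both $|\widetilde P-P_\sharp-2\Delta_{1,2}|$ and $|\widetilde D-D_\sharp|$ are at most
\[
C\|\bDelta\|\big(\|\X-\I\|+\|\X_\sharp-\I\|\big)\le C\big((1+x)^{-1/2}I_0+\mu\big).
\]
Here we used \eqref{e:decay}, \eqref{e:Delta} and $\|\bDelta\|\le2$. Since $2(\bDelta-\E_1)_{1,2}=2\Delta_{1,2}-\ii(\widetilde p-q_\sharp)/\lo$, this proves \eqref{e:compare}.
\end{proof}

\subsection{Asymptotic formul\ae\ for the fields}
It suffices to consider $B_+$ and $D$. Indeed, $(\overline q,\overline P,D)$ is the solution for the pulse $\overline{q_0}$. Its scattering data are $a^*(-\lambda)$ and $b^*(-\lambda)$, its mode $B_+$ is $\overline{B_-}$, and its phase $\chi_+$ is $-\chi_-$.

\begin{proof}[Proof of Theorem~\ref{t:uniform}]
Choose $a_\sharp=a(\lo)$ and $b_\sharp=b(\lo)\ee^{-\ii\chi_+(\lo)}$. Then $B_+^\sharp$ and $D_\sharp$ are the explicit terms in the theorem. We have
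\[
f-f[h_\sharp]=f[h-h_\infty]+f[h_\infty-h_\infty(1)].
\]
So Lemma~\ref{l:scalar}, \eqref{e:h} and \eqref{e:chi} give, on $\Gamma_\pm$,
\[
|2f-2f[h_\sharp]+\ii\chi_+|\le C(m+\lo\phi)\ln(2/\sin\phi).
\]
The real parts of $f$ and $f[h_\sharp]$ are bounded. By Lemma~\ref{l:scattering}, $\widetilde a(\lo k)$ and $\widetilde b(\lo k)$ differ from $a(\lo)$ and $b(\lo)$ by at most $C(m+\lo|k-1|)$. Therefore
\begin{equation}
\label{e:d}
d(\phi)\le C(m+\lo\phi)\ln(2/\sin\phi).
\end{equation}
Since $\phi(\pi-\phi)\le C\sin\phi$, \eqref{e:gauss} gives
\[
I_0\le C(m+\lo)(1+x)^{-1/2}L,\qquad I_1\le C(m+\mu L).
\]
By \eqref{e:compare} and \eqref{e:trunc}, the errors in $B_+$ and $D$ are $\OO(\mu L+t^{1-N})$. This is $\OO(t^{-1}\ln t)$ when $x\le t^2$. When $x\ge t^2$, \eqref{e:decay} shows that $\widetilde B_+$, $B_+^\sharp$, $1+\widetilde D$ and $1+D_\sharp$ are all $\OO(t^{-1})$, and the result follows from \eqref{e:trunc}.
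\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
We may assume that $0\in K$. Let $\vartheta=\nu(\lo)-\nu(0)$, and choose
\[
a_\sharp=a(0),\qquad b_\sharp=b(0)(1+x)^{\ii\vartheta}.
\]
Then $B_+^\sharp=(1+x)^{-\ii\vartheta}B_+^\sss$ and $D_\sharp=D_\sss$. The quantities $\vartheta$, $\chi_+(\lo)$, $a(\lo)-a(0)$ and $b(\lo)-b(0)$ are all $\OO(\lo)$. Hence, up to $\OO(\lo)$, the functions \eqref{e:Rsharp} for the present choice and for that of the previous proof differ by the bounded factors
\[
\Big(\sqrt{1+x}\,\frac{k-1}{k+1}\Big)^{\pm2\ii\vartheta}.
\]
So $d(\phi)$ is at most the right-hand side of \eqref{e:d} plus
\[
C\lo\Big(1+\Big|\ln\frac{\sqrt{1+x}\,\phi}{\pi-\phi}\Big|\Big).
\]
This term contributes at most $C\lo(1+x)^{-1/2}L$ to $I_0$. Its contribution to $I_1$ from $\phi\le\frac12\pi$ is at most $C\lo(1+x)^{-1/2}$, as one sees by rescaling $\phi$ by $\sqrt{1+x}$. Its contribution to $I_1$ from $\phi\ge\frac12\pi$ is at most $C\mu L$, by \eqref{e:gauss}.

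Now \eqref{e:compare} and \eqref{e:trunc} give \eqref{e:shift}, and also $D-D_\sss=\OO(\mu L+t^{1-N})$. For $x\ge1$, the estimates \eqref{e:sharp} follow, since $|B_\pm^\sss|\le C(1+x)^{-1/2}$, $\vartheta=\OO(\lo)$ and $\lo=z/x$. For $x\le1$ they follow from Lemma~\ref{l:bounded}, since then $z\le\lo$.
\end{proof}

\subsection{Integrable pulses near the edges of the light cone}
\label{s:ends}
We now prove sufficiency in Theorem~\ref{t:main}(i), and Theorem~\ref{t:main}(iii), under Assumption~\ref{a:L1} alone. Consider a sequence with $t\to+\infty$ and $\lo\to\ell$, where $\ell\in\{0,\infty\}$ and $\ell\notin\mathcal R$. Passing to a subsequence, we may assume that $x$ is bounded or that $x\to+\infty$.

If $x$ is bounded, then $\ell=0$ and $z\le C/t$. Since $t^{-1}\int_0^ts|q_0(s)|\dd s\to0$, Lemma~\ref{l:bounded} gives $\brho-\brho_\sss\to0$.

Suppose that $x\to+\infty$. Take a nonresonant neighborhood $K$ of $\ell$, and $c$ as in \eqref{e:annulus}. Fix $\tau_0$ with $m(\tau_0)\le c$. For large $t$, Lemma~\ref{l:tail} shows that truncating the pulse at $\tau_0$ changes $\brho$ by at most $Cm(\tau_0)$, with $C$ independent of $\tau_0$. The truncated pulse satisfies Assumption~\ref{a:decay}, and $K$ is nonresonant for it. By \eqref{e:decay}, its density matrix tends to $-\sigma_3$. Letting $\tau_0\to+\infty$, we conclude that $\brho\to-\sigma_3$. When $\ell=0$, also $\brho_\sss\to-\sigma_3$, as required.

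\section{Analysis along an arbitrary ray}
\label{s:rays}
In this section $q_0$ satisfies only Assumption~\ref{a:L1}. Fix $0<\ell<\infty$ and a sequence of points with $t\to+\infty$ and $\lo\to\ell$. By \eqref{e:apriori} and Montel's theorem, we may pass to a subsequence along which $\bw\to\bw^\infty$ and $\bu\to\bu^\infty$ locally uniformly in $\Complex_+$. Then $\det(\bw^\infty,\bu^\infty)=a$.

\subsection{The limiting eigenfunctions}
\begin{lemma}
\label{l:limit}
The matrix $(\bw^\infty/a,\bu^\infty)$ extends analytically from the upper half-disk to the disk $|\lambda|<\ell$, where it is the locally uniform limit of $\N^\inn$. The matrix $(\bw^\infty,\bu^\infty/a)$ extends analytically to $\ell<|\lambda|\le\infty$, with the value $\I$ at infinity. Both extensions have determinant one and satisfy \eqref{e:sym}.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:scattering}(d), there are radii $\ell'\notin\mathcal R$ arbitrarily close to $\ell$ on either side.

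Let $\ell'<\ell$. By \eqref{e:columns}, \eqref{e:apriori} and \eqref{e:sym}, the matrices $\N^\inn$ are eventually uniformly bounded on $|\lambda|=\ell'$, and hence inside this circle. In the open upper half-disk, $\ee^{-2\ii\theta}\to0$. So \eqref{e:columns} and Vitali's theorem give the first statement.

Let $\ell'>\ell$, and truncate the pulse at the time $\tau$ for which $\lambda_\tau=\ell'$. Both $\tau$ and $t-\tau$ tend to infinity, so Lemma~\ref{l:tail} applies. Along a further subsequence, $\widetilde\bw$ and $\widetilde\bu$ converge in $\Complex_+$, and $\widetilde\N^\out$ converges locally uniformly in $\ell'<|\lambda|\le\infty$. The previous paragraph applies equally to $\widetilde\N^\inn$, and by Lemma~\ref{l:tail} this matrix has the same limit as $\N^\inn$ near $0$. Hence $\widetilde\bw\to\bw^\infty$ and $\widetilde\bu\to\bu^\infty$.

For $\lambda\in\Complex_+$ with $|\lambda|>\ell'$, Lemma~\ref{l:scattering}(a) gives $|\widetilde b^*\ee^{2\ii\theta}|\le|\ee^{2\ii\theta_\tau}|\to0$. By \eqref{e:columns}, the limit of $\widetilde\N^\out$ is therefore $(\bw^\infty,\bu^\infty/a)$ there. Now let $\ell'\downarrow\ell$.
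\end{proof}

Define
\[
\Y\coloneqq(\bw^\infty,\bu^\infty)\,\sigma_3\,(\bw^\infty,\bu^\infty)^{-1},\qquad\text{so that}\qquad Y_{1,2}=-\frac{2w_1^\infty u_1^\infty}a,\quad Y_{2,1}=\frac{2w_2^\infty u_2^\infty}a.
\]
Rescaling the columns of $(\bw^\infty,\bu^\infty)$ does not change $\Y$. So by Lemma~\ref{l:limit}, $\Y$ extends analytically to the whole Riemann sphere, except possibly at $\pm\ell$, at the zeros of $a$ of modulus $\ell$, and at their conjugates. The extension is unitary on $\Real\setminus\{\pm\ell\}$ and satisfies
\begin{equation}
\label{e:Y}
Y_{1,2}=Y_{2,1}^*,\qquad\Y(\infty)=\sigma_3,\qquad\lim\brho=-\Y(0).
\end{equation}

\subsection{Real zeros of $a$}
To remove the singularities at $\pm\ell$ we need some standard facts; see \cite[Chapter II]{ga} and \cite[Theorems 9 and 10]{db}. Let $g\not\equiv0$ be a quotient of two bounded analytic functions on $\Complex_+$. Its canonical factorization involves a real singular measure on $\Real\cup\{\infty\}$, which vanishes on every arc across which $g$ continues analytically. The atom of this measure at $\ell$ contributes the factor $\ee^{-\ii\gamma/(\lambda-\ell)}$, where
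\[
\gamma=\gamma(g)=-\limsup_{y\downarrow0}\,y\ln|g(\ell+\ii y)|,
\]
and $\gamma$ is additive on products. If $g$ is bounded, then $\gamma(g)\ge0$, and dividing $g$ by this factor does not increase its supremum. Conversely, if $g$ is analytic in $\Complex_+$, has bounded boundary values and has a nonnegative singular measure, then $g$ is bounded.

\begin{lemma}
\label{l:atom}
For $j=1,2$, either $w_j^\infty u_j^\infty\equiv0$ or $\gamma(w_j^\infty u_j^\infty)\ge\gamma(a)$. The same holds with $-\ell$ in place of $\ell$.
\end{lemma}
\begin{proof}
We may assume that $\gamma\coloneqq\gamma(a)>0$. Then $a(\ell)=0$ and $|b(\ell)|=1$. Write $a=Sa_1$, with $S=\ee^{-\ii\gamma/(\lambda-\ell)}$ and $|a_1|\le1$. Let $H$ be the disk $|\lambda-\ell-\ii|<1$. On its closure $|\lambda-\ell|^2\le2\Im\lambda$, and on its boundary, away from $\ell$, we have $|S|=\ee^{-\gamma/2}$. By Cauchy's estimate, every $g$ analytic in $\Complex_+$ with $|g|\le1$ satisfies
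\begin{equation}
\label{e:horo}
|\lambda-\ell|^2|g'(\lambda)|\le2\quad\text{on }\overline H\setminus\{\ell\}.
\end{equation}

At a point $(t,z)$ of the sequence, consider the vector
\[
a\,\N^\inn\be_1+b\,\ee^{-2\ii\theta}\bu=\ee^{-\ii z/(2\lambda)}\Z\bv,
\]
where $a$ and $b$ are the limiting scattering data and $\bv$ is as in Lemma~\ref{l:scattering}(b). This vector has length at most $1$ in $\Complex_+$ and differs from $\bw$ by at most $m(t)$. Call its $j$-th component $w$, and let $u=u_j$. Then $w=ay+b\ee^{-2\ii\theta}u$, where $y$ and $u$ are entire. With primes denoting $\lambda$-derivatives, set
\[
\Omega\coloneqq(\lambda-\ell)^2\big[b(w'u-wu')+(2\ii\theta'b-b')wu\big].
\]
Since $\theta'=t(1-\lo^2/\lambda^2)$, \eqref{e:horo} gives $|\Omega|\le Ct$ on $\overline H\setminus\{\ell\}$, uniformly along the sequence.

The expression $\Omega$ is linear in $w$, and it vanishes when $w$ is replaced by $b\ee^{-2\ii\theta}u$. So we may replace $w$ by $ay$ in it. The function $(\lambda-\ell)^2a'/S=\ii\gamma a_1+(\lambda-\ell)^2a_1'$ is bounded on $H$. It follows that for each fixed $(t,z)$ the quotient $\Omega/S$ is bounded on $H$. The maximum principle now gives
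\[
|\Omega|\le C\ee^{\gamma/2}\,t\,|S|\quad\text{in }H.
\]
Dividing by $t$ and passing to the limit, we obtain
\[
\big|(\lambda-\ell)^2(1-\ell^2/\lambda^2)\,b\,w_j^\infty u_j^\infty\big|\le C|S|\quad\text{in }H.
\]
As $b$ is continuous and $|b(\ell)|=1$, we get $|w_j^\infty u_j^\infty|(\ell+\ii y)\le Cy^{-3}\ee^{-\gamma/y}$ for small $y>0$. This is the assertion. The proof at $-\ell$ is the same.
\end{proof}

\subsection{Rays without solitons}
\label{s:suff}
Suppose that $a$ has no zero of modulus $\ell$ in $\Complex_+$. Then $Y_{1,2}$ and $Y_{2,1}$ are analytic in $\Complex_+$, and their boundary values have modulus at most $1$. Unless one of these functions vanishes identically, its singular measure is carried by $\{\pm\ell\}$ and is nonnegative by Lemma~\ref{l:atom}. So both functions are bounded in $\Complex_+$, and by \eqref{e:Y} also in the lower half-plane.

Their singularities at $\pm\ell$ are therefore removable, and Liouville's theorem gives $Y_{1,2}=Y_{2,1}=0$. Since $\Y^2=\I$ and $\Y(\infty)=\sigma_3$, we have $\Y\equiv\sigma_3$. By \eqref{e:Y}, $\brho\to-\sigma_3$ along the subsequence. The original sequence was arbitrary, so sufficiency in Theorem~\ref{t:main}(ii) is proved.

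Necessity in Theorem~\ref{t:main}(i) follows at once. If $a(0)=0$, then $D_\sss\equiv1$. Choose $\ell_n\downarrow0$ outside $\mathcal R$. By what was just proved, there are $t_n\to+\infty$ with $D(t_n,2\ell_n^2t_n)\to-1$.

\subsection{Rays with solitons}
It remains to prove necessity in Theorem~\ref{t:main}(ii). Suppose that $a(\lambda_1)=0$ with $\lambda_1\in\Complex_+$ and $|\lambda_1|=\ell$. Let $U\subset\Complex_+$ be a closed disk centered at $\lambda_1$ that contains no other zero of $a$. Choose $\ell_-<\ell<\ell_+$ outside $\mathcal R$.

On the rays $\lo=\ell_\pm$, Section~\ref{s:suff} gives $\Y\equiv\sigma_3$ for every limit. Hence both matrices of Lemma~\ref{l:limit} are diagonal, and $w_1^\infty u_2^\infty=a$. In particular, $u_2^\infty$ can vanish in $U$ only at $\lambda_1$. On the ray $\ell_-$ it does vanish there, because $u_2^\infty/a$ is analytic for $|\lambda|>\ell_-$. On the ray $\ell_+$ it does not, because it is a diagonal entry of an invertible diagonal matrix for $|\lambda|<\ell_+$.

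By Hurwitz's theorem, for all large $t$ the function $u_2$ has a zero inside $U$ on the ray $\ell_-$, and no zero in $U$ on the ray $\ell_+$. Since $u_2$ depends continuously on $z$, it has a zero on $\partial U$ for some intermediate $z$. Letting $\ell_\pm\to\ell$, we find points $(t_n,z_n)$ and $\lambda_n'\in\partial U$ with $t_n\to+\infty$, $\lo\to\ell$ and $u_2(t_n,z_n;\lambda_n')=0$. By \eqref{e:apriori}, there is $c'>0$ such that for large $n$,
\[
|u_1(t_n,z_n;\lambda_n')|\ge|a(t_n;\lambda_n')|\ge c'.
\]

Assume now that $\brho\to-\sigma_3$ whenever $t\to+\infty$ and $\lo\to\ell$. Then for each fixed $\zeta>0$, this convergence is uniform on the segments $t=t_n$, $z_n\le z\le z_n+\zeta$. From $\bu_z=\frac\ii{2\lambda}(\I-\brho)\bu$ and $|\bu|\le1$, we get $\partial_zu_1=\ii u_1/\lambda_n'+o(1)$ on these segments. Hence
\[
|u_1(t_n,z_n+\zeta;\lambda_n')|\ge c'\exp\big(\zeta\,\Im\lambda_n'/|\lambda_n'|^2\big)-o(1).
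\]
For large $\zeta$ this contradicts $|\bu|\le1$. The proof of Theorem~\ref{t:main} is complete.

\section{Analysis of exceptional pulses in an unstable medium}
\label{s:exceptional}
We now prove Theorem~\ref{t:exceptional}, so $D_-=1$ throughout.

\subsection{A layer that returns to the excited state}
We use two known results.
\begin{itemize}
\item Every $r\in\mathscr S(\Real)$ is the reflection coefficient of a Schwartz potential without eigenvalues or spectral singularities \cite{bc,z1998}. If $r$ extends to an analytic function on $\Complex_+$ that is continuous up to $\Real$ and vanishes at infinity, then this potential is zero for $t<0$. This follows from the explicit solution of the inverse problem in \cite[Appendix B]{lm}.
\item For such a pulse, \cite[Theorem 2]{lm} recovers $q(t,z)$ and $\brho(t,z)$ from a uniquely solvable Riemann-Hilbert problem. When $D_-=1$, the pulse and the position $z$ enter this problem only through the function $r(\lambda)\ee^{\ii z/\lambda}$.
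\end{itemize}
For $\zeta\ge0$ let
\[
r_\zeta(\lambda)\coloneqq\ee^{-\ii\zeta/\lambda}\exp\big(-(-\ii\lambda)^{1/2}-(-\ii\lambda)^{-1/2}\big),
\]
with principal square roots. On $\overline{\Complex_+}$ we have $|\ee^{-\ii\zeta/\lambda}|\le1$ and $\Re(-\ii\lambda)^{\pm1/2}\ge|\lambda|^{\pm1/2}/\sqrt2$. So $r_\zeta$ satisfies the conditions above, and it vanishes to infinite order at $0$. Let $\brho_\zeta$ be the density matrix for the corresponding pulse.

For $0\le z\le z_0$ we have $r_{z_0}(\lambda)\ee^{\ii z/\lambda}=r_{z_0-z}(\lambda)$, and therefore $\brho_{z_0}(t,z)=\brho_{z_0-z}(t,0)$. Since $r_{z_0-z}(0)=0$, the right-hand side tends to $\sigma_3$ by \eqref{e:edge}. This proves (i).

\subsection{A medium that never settles}
For a real pulse the solution is real, by uniqueness. So $u_2(t,z;0)$ is real, and \eqref{e:recover} gives $D=1-2u_2(t,z;0)^2$. Solving \eqref{e:Geq} at $\lambda=0$ gives $a(0)=\sin\int_0^\infty q_0\dd t$.

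Suppose that the pulse has compact support and that $a(0)\ne0$. Then $\X\to\I$ by \eqref{e:decay}, and $\ee^{F(0)}\to a(0)/|a(0)|$ by \eqref{e:F0} and \eqref{e:h}. Hence, as $t\to+\infty$,
\begin{equation}
\label{e:sign}
u_2(t,z;0)\to\operatorname{sgn}a(0),
\end{equation}
uniformly for $z$ in compact subsets of $(0,\infty)$.

Let $g\ge0$ be a smooth function supported in $(0,1)$ with integral one. Let $0<\delta<1$, $A_0=0$ and $A_n=\delta(-2)^{-n}$ for $n\ge1$. Define
\[
q_0(t)\coloneqq\sum_{n\ge1}(A_n-A_{n-1})\,g(t-t_n),
\]
so that $\|q_0\|_{L^1}=2\delta$. The times are chosen inductively, starting from $t_1=0$. The first $n$ terms form a pulse of area $A_n$. By \eqref{e:sign}, we can choose $t_{n+1}>t_n+1$ so that, for this pulse,
\[
|u_2(t_{n+1},z;0)-(-1)^n|<1/n\qquad\text{for }1/n\le z\le n.
\]
The later terms do not affect the solution up to time $t_{n+1}$, so the same inequality holds for $q_0$.

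Thus, for every $z>0$, we have $D(t_n,z)\to-1$. Also $u_2(\cdot,z;0)$ changes sign between $t_n$ and $t_{n+1}$ for all large $n$, and $D=1$ at each of its zeros. This proves (ii).

\appendix
\section{Existence and uniqueness for integrable pulses}
\label{s:existence}
Let $q_0\in L^1(0,\infty)$ and $\J\in\mathrm{SU}(2)$. Consider continuous functions $\brho$ on a rectangle $[0,t_0]\times[0,z_0]$ with values in the set of unitary conjugates of $\sigma_3$. Given such a function, put $q=q_0-\int_0^zP\dd z'$. Let $\mathcal F\brho$ be the solution $\mathbf A$ of the linear problem $\mathbf A_t=[\Q,\mathbf A]$, $\mathbf A(0,z)=-\J\sigma_3\J^{-1}$.

This flow acts by unitary conjugation, so $\mathcal F$ preserves the class, and Duhamel's formula gives
\[
\|\mathcal F\brho_1-\mathcal F\brho_2\|(t,z)\le2\int_0^t\!\int_0^z\|\brho_1-\brho_2\|\dd z'\dd t'.
\]
The $n$-th iterate of $\mathcal F$ thus has Lipschitz constant at most $(2t_0z_0)^n/(n!)^2$, and $\mathcal F$ has a unique fixed point. The fixed points are exactly the solutions of the Maxwell-Bloch equations in integrated form. This also shows that the solution up to time $t_0$ depends only on the pulse up to time $t_0$.

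Finally, let $\bPhi$ solve the $t$-equation in \eqref{e:lax} with $\bPhi(0,z)=\J\ee^{\ii z\sigma_3/(2\lambda)}$. Since $q_z=-P$ is continuous and bounded, $\bPhi$ is differentiable in $z$. The identities $\brho_t=[\Q,\brho]$ and $\Q_z=-\frac12[\sigma_3,\brho]$ show that $\bPhi_z+\frac\ii{2\lambda}\brho\bPhi$ also solves the $t$-equation. It vanishes at $t=0$, and hence identically. So $\bPhi$ solves both equations of \eqref{e:lax}.

\end{document}
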